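\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}
\numberwithin{equation}{subsection}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{xxthm}{Theorem}
\renewcommand{\thexxthm}{\Alph{xxthm}}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\F}{\mathbf F}
\newcommand{\CP}{\mathbf CP}
\newcommand{\HP}{\mathbf HP}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\Ext}{\operatorname{Ext}}

\begin{document}

\title{Schwarzenberger's conditions in arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, for all $r$ and $n$, which Chern classes are realised by rank $r$ complex vector bundles on $\CP^n$ after inverting $r!$. The answer is that Schwarzenberger's integrality conditions are sufficient. At the remaining primes these conditions are known to be insufficient in general, and we show that the conditions in dimension $2rn$ suffice. We also determine the characteristic classes of rank $r$ quaternion vector bundles on $\HP^n$ at all primes $p>2r$.
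\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Vector bundles of low rank on projective spaces are a standard test for unstable homotopy theory. In the stable range their classification is a calculation in $K$-theory~\cite{Thomas}. Below that range it involves the homotopy groups of the unitary groups, and it has been carried out one case at a time. Atiyah and Rees~\cite{AR} treat rank two on $\CP^3$ and $\CP^4$, Switzer~\cite{Switzer} rank two on $\CP^5$ and $\CP^6$, and Opie~\cite{Opie} rank three on $\CP^5$. For coranks one and two see the recent work of Hu and Opie~\cite{HO} and the references there.

Weiss calculus has provided a more systematic approach. Hu~\cite{Hu} uses unitary calculus to enumerate stably trivial complex bundles, and Carr and Taggart~\cite{CT} construct a quaternion calculus and apply it to stably trivial quaternion bundles; see also~\cite{BT,CHO}. These applications rest on the first layer of the Weiss tower, which governs complex bundles of rank $r$ on $\CP^n$ only in the metastable range $n\leq 2r$.

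Before the bundles with given characteristic classes can be counted, one must know whether there are any. In this article we address this existence problem with no restriction on the rank or the dimension.

\subsection*{Complex vector bundles}
Let $x\in H^2(\CP^n)$ be the usual generator. Given $c_1,\dots,c_r$, write
\[
t^r-c_1t^{r-1}+\dots+(-1)^rc_r=\prod_{i=1}^r(t-l_i),\qquad \sigma_m=\sum_{i=1}^r\binom{l_i}{m}.
\]
A rank $r$ bundle with Chern classes $c_ix^i$ has Chern character $\sum_m\sigma_m(e^x-1)^m$. It follows that
\begin{equation*}\tag{$S_n$}
\sigma_m \text{ is an integer for all } m\leq n.
\end{equation*}
These are \emph{Schwarzenberger's conditions}~\cite{Schwarzenberger}. They say precisely that the $c_i$ are the Chern classes of a class in $K(\CP^n)$ whose higher Chern classes vanish. For $c_i\in\Z_p$ we say that $(S_n)$ holds \emph{at $p$} if $\sigma_m\in\Z_p$ for all $m\leq n$. Our main result is that there is no further obstruction at any prime larger than the rank.

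\begin{xxthm}\label{thm:A}
Let $r,n\geq1$, let $p>r$ be a prime, and let $c_1,\dots,c_r\in\Z_p$. There is a map $\CP^n\to BU(r)^\wedge_p$ with Chern classes $c_ix^i$ if and only if $(S_n)$ holds at $p$. In particular, integers satisfying $(S_n)$ are the Chern classes of a map $\CP^n\to BU(r)[1/r!]$.
\end{xxthm}

The theorem is easy if the $l_i$ lie in $\Z_p$, since one can take a sum of $p$-adic line bundles. Its content lies in the other case, which occurs in every dimension: any polynomial whose roots are within distance $p^{-d}$ of $\Z_p$ satisfies $(S_n)$ at $p$ for $n<p^{d+1}$. For fixed $r$ and $p$, the obstruction groups then run through arbitrarily high stems of the unstable homotopy groups of spheres.

Some restriction on the prime is necessary, because Switzer found pairs $(c_1,c_2)$ which satisfy $(S_5)$ and are not realised in rank two; see~\cite{Switzer} and~\cite[\S1]{HO}. We do not determine the exact answer at primes $p\leq r$. We do show that $K$-theory decides the problem there up to a constant factor in the dimension.

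\begin{xxthm}\label{thm:B}
Let $c_1,\dots,c_r$ be integers which satisfy $(S_n)$, and which satisfy $(S_{2rn})$ at each prime $p\leq r$. Then there is a complex vector bundle of rank $r$ on $\CP^n$ with Chern classes $c_ix^i$.
\end{xxthm}

\subsection*{Quaternion vector bundles}
The proof of Theorem~\ref{thm:A} is compatible with complex conjugation, and so it applies to quaternion bundles. Let $y\in H^4(\HP^n)$ be the generator which pulls back to $x^2$.

\begin{xxthm}\label{thm:C}
Let $r,n\geq1$, let $p>2r$ be a prime, and let $q_1,\dots,q_r\in\Z_p$. There is a map $\HP^n\to BSp(r)^\wedge_p$ whose underlying complex bundle has Chern classes $c_{2i}=q_iy^i$ if and only if the list $(0,q_1,0,q_2,\dots,0,q_r)$ satisfies $(S_{2n})$ at $p$.
\end{xxthm}

In rank one the necessity of these conditions goes back to Feder and Gitler~\cite{FG}.

\subsection*{The method}
We measure progress towards a bundle by lifting its Chern classes through an unstable Adams tower of $BU(r)$, over the whole of $\CP^\infty$. Part~\ref{part:obs} establishes two principles. First, if a lift to stage $s$ is an actual bundle on $\CP^{n-1}$, then multiplying the roots $l_i$ by $p$ gives a lift to stage $s+n$. Second, a lift to stage $s$ gives an actual bundle in complex dimension about $(p-1)s$, by the vanishing line. For $p>r$ we can go about $p^3$ dimensions further, because in that band the $e$-invariant detects every obstruction which is invariant under the Adams operations of finite order.

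In Part~\ref{part:exist} we sort the roots into residue classes modulo $p$, rescale each class by $1/p$, and repeat. Running this process backwards and alternating the two principles produces the bundle. The arithmetic shows that, however many steps are needed, we never leave the band.

Several ingredients have precedents. Granja~\cite{Granja} used unstable Adams obstruction theory to construct self-maps of $\HP^4$ and $\HP^5$. The idea of playing Adams filtration against a vanishing line is familiar from stable problems about projective spaces, for example in the work of Stolz~\cite{Stolz}. Section~\ref{sec:spheres} adapts the comparison of Harper and Miller~\cite{HM} between the double suspension and the Moore spectrum, and our model for the Adams operations is Sullivan's~\cite{Sullivan}.

\subsection*{Conventions}
We fix a prime $p$ and put $q=2p-2$. Cohomology has coefficients in $\F_p$ unless otherwise indicated, and homotopy groups are $p$-completed. Fibres, pullbacks, lifts and group actions are meant in the homotopy coherent sense. We write $\cO$ for the ring of integers of $\overline\Q_p$, and $v$ for its valuation with $v(p)=1$.

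\part{Obstruction theory}\label{part:obs}
In this part we construct the tower and prove the two principles described above.

\section{The Adams spectral sequence of odd spheres}\label{sec:spheres}

We need a vanishing line for odd spheres, together with a description of the classes which lie close to it. We assume that $p$ is odd, except in Corollary~\ref{cor:line}(2).

\subsection{The lambda algebra}
We recall the following from~\cite{six,HM}. The differential graded algebra $\Lambda$ has generators $\lambda_a$ $(a\geq1)$ in stem $qa-1$ and $\mu_a$ $(a\geq0)$ in stem $qa$. It has a basis of admissible monomials, in which the index following $\lambda_a$ is at most $pa-1$ and the index following $\mu_a$ is at most $pa$. The admissible monomials with first index at most $i$ span a subcomplex $\Lambda(2i+1)$. It is closed under left multiplication by $\mu_0$, and its homology is the $E_2$-page of the unstable Adams spectral sequence of $S^{2i+1}$. Stabilisation is induced by the inclusion in $\Lambda$. The part in stem zero is $\Lambda(1)=\F_p[\mu_0]$. The quotient
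\[
W(i)=\Lambda(2i+1)/\Lambda(2i-1)
\]
has a subcomplex $\lambda_i\Lambda(2ip-1)$ with quotient $\mu_i\Lambda(2ip+1)$, and these are shifted copies of $\Lambda(2ip\mp1)$.

We grade a monomial by its length $s$, which is its Adams filtration, by the number $w$ of $\lambda$'s in it, and by the sum $\epsilon$ of $a-1$ over its indices $a$. Its stem is
\begin{equation}\label{eq:stem}
k=q(s+\epsilon)-w .
\end{equation}
The relations are homogeneous, and the differential changes $(s,w,\epsilon)$ by $(1,1,-1)$. Put $\phi(w)=(p-2)\lfloor w/2\rfloor$.

For $\Lambda'=\Lambda$ or $\Lambda(2p-1)$, let $C(\Lambda')=e_0\Lambda'\oplus e_1\Lambda'$ with $de_1=e_0\mu_0$. Here $e_0$ has degree $(s,w,\epsilon)=(0,0,0)$ and $e_1$ has degree $(0,-1,0)$. The homology of $C(\Lambda)$ is the Adams $E_2$-page of the mod $p$ Moore spectrum. By the collapse of the Cartan--Eilenberg spectral sequence, its part of degree $w$ is
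\[
\Ext^w_{P}(\F_p,\F_p[a_1,a_2,\dots]),
\]
where $P$ is dual to the algebra of reduced powers; see~\cite{MillerLoc}. We use two standard properties of these groups.
\begin{itemize}
\item They are concentrated in $\epsilon\geq\phi(w)$. Indeed the $a_j$ have $\epsilon\geq0$, and $\Ext_P^w(\F_p,\F_p)$ begins with the monomial in $h_{1,0}$ and $b_{1,0}$, which has $\epsilon=\phi(w)$.
\item The part with $w=0$ is $\F_p[a_1]$, where $a_1$ has $s=1$ and $\epsilon=0$.
\end{itemize}

\begin{lem}\label{lem:W}
For $i\geq1$, the homology of $W(i)$ is concentrated in degrees with $w\geq1$ and $\epsilon\geq i-1+\phi(w-1)$.
\end{lem}
\begin{proof}
We argue by induction on the length $s$, for all $i$ at once. Put $\Lambda'=\Lambda(2p-1)$. The complexes $\Lambda(2j+1)/\Lambda'$ and $\Lambda/\Lambda'$ are filtered by the $W(i)$ with $i\geq p$. So in lengths less than $s$ their homology has $w\geq1$ and
\[
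\epsilon\geq p-1+\phi(w-1)=\phi(w+1)+1 .
\]
Consider any extension of two such quotients, one multiplied by $e_0$ and the other by $e_1$. In lengths less than $s$, its homology lies in
\begin{equation}\label{eq:quot}
w\geq0,\qquad \epsilon\geq\phi(w+1)+1 .
\end{equation}
This applies to $C(\Lambda)/C(\Lambda')$. A homology class of $C(\Lambda')$ in degree $(w,\epsilon)$ either maps nontrivially to $C(\Lambda)$, or comes from a class of this quotient in degree $(w-1,\epsilon+1)$. Hence in lengths less than $s$ the homology of $C(\Lambda')$ lies in $w\geq0$ and $\epsilon\geq\phi(w)$.

The element $d\lambda_i$ is a sum of admissible monomials of length two whose indices are positive with sum $i$. The same is true of $d\mu_i$, apart from the term $\pm\lambda_i\mu_0$. Following such a monomial by an admissible monomial of $\Lambda'$ gives an admissible monomial of $\Lambda(2i-1)$. Therefore $\lambda_i\Lambda'\oplus\mu_i\Lambda'$ is a subcomplex of $W(i)$, isomorphic to $C(\Lambda')$ shifted by $(1,1,i-1)$. After the same shift, the quotient is an extension to which \eqref{eq:quot} applies. This proves the claim in length $s$.
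\end{proof}

\begin{cor}\label{cor:line}\leavevmode
\begin{enumerate}
\item In positive stems, $E_2(S^{2i+1})$ and the stable $E_2$-page are concentrated in $w\geq1$ and $\epsilon\geq\phi(w-1)$. Stabilisation is injective on the part with $w=1$.
\item For every prime $p$, the group $E_2^s(S^{2i+1})$ vanishes in stems $0<k<qs-3$.
\end{enumerate}
\end{cor}
\begin{proof}
For (1), filter by the complexes $W(j)$. The injectivity holds because $\Lambda/\Lambda(2i+1)$ has no homology with $w=0$. For odd $p$, part (2) follows from (1) and \eqref{eq:stem}. For $p=2$ it is the known unstable form of Adams' vanishing line; see~\cite{Bousfield,Mahowald}.
\end{proof}

We record what this says when $k=qJ-1$. Then $w=1+qt$ for some $t\geq0$, and $J=s+\epsilon-t$ with $\epsilon\geq(p-1)(p-2)t$. So a nonzero class in this stem satisfies
\begin{equation}\label{eq:band}
J\geq s\ \text{ if } w=1,\qquad J\geq s+(p-1)(p-2)-1\ \text{ if } w>1 .
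\end{equation}

\subsection{The $e$-invariant}
The classes with $w=1$ are all seen by $K$-theory.

\begin{lem}\label{lem:e}
Suppose that $\alpha\in\pi_*(S^{2i+1})$ is represented by a permanent cycle $z$ which has $w=1$ and is nonzero in $E_2$. Then the complex $e$-invariant of $\alpha$ is nonzero.
\end{lem}
\begin{proof}
By Corollary~\ref{cor:line}(1) we may work stably. Let $qJ-1$ be the stem. By \eqref{eq:band}, this stem is zero above filtration $J$, and every class of filtration $J$ has $w=1$. The kernel of $\mu_0$ on the classes with $w=1$ is the image of the homology of $C(\Lambda)$ with $w=0$. In our stem it is therefore spanned by the image of $a_1^J$, which has filtration $J$. Hence the group in filtration $J$ is one-dimensional, and is spanned by $\mu_0^tz$ for some $t\geq0$.

Adams' element $\alpha_J$ has filtration at least $J$ and nonzero $e$-invariant~\cite{Adams}. So it is detected in this group, and $p^t\alpha$ is a unit multiple of $\alpha_J$.
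\end{proof}

\section{Lifting Chern classes}\label{sec:tower}

We now construct a tower which interpolates between $BU(r)$ and its Chern classes, and study maps into it from $\CP^\infty$.

\subsection{Adams operations of finite order}
Put
\[
X=K(\Z_p,2),\qquad B_r=BU(r)^\wedge_p,\qquad K_r=\prod_{i=1}^rK(\Z_p,2i),
\]
and let $c:B_r\to K_r$ be given by the Chern classes. We work in one of two settings.

In the \emph{plain setting}, $p$ and $r$ are arbitrary and $\Gamma$ is the trivial group. In the \emph{equivariant setting}, $p$ is odd, all ranks are less than $p$, and $\Gamma\subset\Z_p^\times$ is the group of $(p-1)$-st roots of unity. In the latter case $B_r$ is the $p$-completion of $K(\Z_p^r,2)_{h\Sigma_r}$. Scalar multiplication then defines an action of $\Gamma$ on $B_r$ and on $X=B_1$. The direct sum maps and the tensor product map $X\times B_r\to B_r$ are equivariant. We let $\gamma\in\Gamma$ act on $K(\Z_p,2i)$ by $\gamma^i$.

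Since $|\Gamma|$ is prime to $p$, Borel cohomology with $p$-complete coefficients is the invariant part of ordinary cohomology. Thus $c$ is equivariant. For the same reason, the usual formulas for Chern classes give equivariant maps $K_r\times K_{r'}\to K_{r+r'}$ and $X\times K_r\to K_r$, which are compatible with $c$ up to equivariant homotopy. From now on maps and lifts are equivariant, and obstruction groups are the invariant parts of the ordinary ones.

For $n\geq-1$, let $X_n\to X$ be the fibrewise join of $n+1$ copies of the path fibration. This is an equivariant model for $\CP^n$, in the sense that there are compatible mod $p$ homology equivalences $\CP^n\to X_n$. The cohomology of $(X_n,X_{n-1})$ is spanned by $x^n$, on which $\gamma$ acts by $\gamma^n$.

\subsection{The tower}
Let $R_s$ denote the $s$-th stage of the Bousfield--Kan tower with coefficients in $\F_p$~\cite{BK}. Define
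\[
Y_r^0=K_r,\qquad Y^s_r=R_{s-1}B_r\times_{R_{s-1}K_r}K_r\quad(s\geq1),
\]
and let $F_s$ be the fibre of $B_r\to Y_r^s$. The tower has limit $B_r$.

The fibration $R_s\to R_{s-1}$ is naturally principal, with fibre a simplicial $\F_p$-vector space. So $Y^s_r\to Y^{s-1}_r$ is principal, and its fibre $A^s$ is a generalised Eilenberg--Mac Lane space over $\F_p$. In particular, lifts along this map are obstructed and classified by mod $p$ cohomology classes. The map $c$ is $5$-connected, so the $F_s$ are simply connected by~\cite[I.6.2]{BK}. Their homotopy groups are finite.

The fibre sequences $F_s\to F_{s-1}\to A^s$ give a spectral sequence with $E_1^s=\pi_*A^s$. We denote its second page by $\bar E_2^s$.

\begin{lem}\label{lem:E2}\leavevmode
\begin{enumerate}
\item In homotopy degree $m$, the group $\bar E_2^s$ has a finite filtration whose quotients are subquotients of the groups $E_2^s(S^{2i-1})$ in stem $m-2i$, for $2\leq i\leq r$ and $m-2i>0$.
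\item In the equivariant setting, $\bar E_2^s$ is the direct sum of these groups, and $\gamma$ acts on the $i$-th summand by $\gamma^i$. Let $\iota_i$ generate $\pi_{2i}B_r$. An element of $\pi_mF_{s-1}$ in the $\gamma^i$-eigenspace, with class $z\in\bar E_2^s$, maps to $\iota_i\circ\Sigma\alpha\in\pi_mB_r$ for an $\alpha\in\pi_{m-1}(S^{2i-1})$ represented by $z$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\cU$ be the category of unstable modules. Let $\cV\subset\cU$ consist of those with $P^ju=0$ for $2j\geq|u|$, or with $Sq^{|u|}u=0$ if $p=2$. Suppose that $H^*Z$ is a free graded commutative algebra, which for $p=2$ means a polynomial algebra. Then the indecomposables of the Bousfield--Kan resolution form a free resolution of $QH^*Z$ in $\cV$, and
\[
E_2^{s,t}(Z)=\Ext^s_{\cV}(QH^*Z,\Sigma^t\F_p)
\]
naturally in $Z$; see~\cite[\S2]{MillerSull}. For an evenly graded module $M$ this $\Ext$ group is $\Ext^s_{\cU}(\Sigma^{-1}M,\Sigma^{t-1}\F_p)$. For $p=2$ this is because $\cV=\Sigma\cU$. For odd $p$, the left adjoint of $\Sigma\cU\subset\cV$ is the cokernel of the top operation $\beta P^j$ on classes of odd degree. This operation is injective on free objects, so the higher derived functors vanish on $M$. In particular $M=\Sigma^{2i}\F_p$ gives $E_2(S^{2i-1})$.

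The map $c$ is injective on homology, and hence on Bousfield--Kan $E_1$-pages. Our $E_1$-page is the cokernel, with filtration raised by one. It follows that $\bar E_2^s=\Ext_\cV^{s-1}(J,\Sigma^*\F_p)$, where $J$ is the kernel of the surjection $QH^*K_r\to QH^*B_r$. Filtering by the index of the Chern class filters $J$ with quotients
\[
J_i=\ker\bigl(QH^*K(\Z_p,2i)\to\Sigma^{2i}\F_p\bigr).
\]
The $E_2$-page of $K(\Z_p,2i)$ is a single tower in stem zero. So $\Ext^{s-1}_\cV(J_i,\Sigma^*\F_p)$ is the part of $E_2^s(S^{2i-1})$ in positive stems, which is zero for $i=1$. This proves (1).

If $r<p$, the Steenrod algebra acts trivially on $QH^*B_r$, and $J=\bigoplus J_i$ with the stated action. The adjoints $S^{2i-1}\to\Omega B_r$ of the $\iota_i$ induce maps of Bousfield--Kan spectral sequences, whose sum is an isomorphism on $E_2$. On homotopy groups this is the $p$-adic splitting $U(r)\simeq\prod S^{2i-1}$, and its summands are the eigenspaces. Finally, the map $\pi_*F_0\to\pi_*B_r$ is represented by the connecting homomorphism $\bar E_2^s\to E_2^s(B_r)$, by the usual geometric boundary argument. This proves (2).
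\end{proof}

\subsection{Levels}
A \emph{divisor} $D$ of rank $r$ is the multiset of roots in $\cO$ of a monic polynomial of degree $r$ over $\Z_p$. Write $c_i(D)$ for its elementary symmetric functions, and $\sigma_m(D)=\sum_{l\in D}\binom lm$. Let $N(D)$ be the least $m$ with $\sigma_m(D)\notin\Z_p$, or $\infty$ if there is none. Thus $(S_n)$ holds at $p$ if and only if $n<N(D)$. We call $D$ \emph{split} if it is contained in $\Z_p$.

\begin{definition}
A divisor $D$ \emph{has level $s$} if the map $X\to K_r$ with components $c_i(D)x^i$ lifts to a map $f:X\to Y_r^s$. It is \emph{$(s,n)$-realisable} if $f$ can be chosen so that its restriction to $X_{n-1}$ lifts to $B_r$.
\end{definition}

Every divisor has level $0$, and a split divisor has every level.

\begin{prop}\label{prop:scale}\leavevmode
\begin{enumerate}
\item If $D$ and $D'$ have level $s$, then so do their union and the translates $u+D$ for $u\in\Z_p$.
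\item If $D$ is $(s,n)$-realisable, then $pD$ has level $s+n$.
\end{enumerate}
\end{prop}
\begin{proof}
The natural map $R_sZ\times R_sZ'\to R_s(Z\times Z')$ extends direct sum and tensor product to maps
\[
Y_r^s\times Y^s_{r'}\to Y^s_{r+r'}\qquad\text{and}\qquad X\times Y_r^s\to Y_r^s .
\]
This proves (1).

For (2), let $\psi:X\to X$ be multiplication by $p$, and let $S_i\to X$ be the pullback of $X_{i-1}\to X$ along $\psi$. This is the fibrewise join of $i$ copies of a $p$-adic circle fibration with Euler class $px$. Under the Thom isomorphism, the restriction
\[
H^*(X,S_i)\longrightarrow H^*(X,S_{i-1})
\]
is multiplication by that Euler class. It is therefore zero.

The map $f\psi:X\to Y^s_r$ has the Chern classes of $pD$, and it lifts to $B_r$ over $S_n$. Suppose that we have lifted it to $Y_r^{s+n-i}$, compatibly with the given lift to $B_r$ over $S_i$, where $i\geq1$. The relative obstruction to lifting one stage further consists of classes in $H^*(X,S_i)$. These vanish in $H^*(X,S_{i-1})$. So there is a lift to $Y_r^{s+n-i+1}$ which is compatible with the given lift over $S_{i-1}$. After $n$ steps we reach $Y_r^{s+n}$.
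\end{proof}

\subsection{From levels to bundles}
Put $b_p=(p-1)^2(p-2)+2$.

\begin{prop}\label{prop:finish}
Let $D$ be a divisor of level $s$.
\begin{enumerate}
\item The divisor $D$ is $(s,(p-1)(s+1)+1)$-realisable.
\item In the equivariant setting, if $N(D)\leq(p-1)s+b_p$, then $D$ is $(s,N(D))$-realisable.
\end{enumerate}
\end{prop}
\begin{proof}
Suppose that $f:X\to Y_r^s$ lifts to $B_r$ over $X_{n-1}$. The obstruction to extending this lift over $X_n$ is an element $\xi\in\pi_{2n-1}F_s$ in the $\gamma^n$-eigenspace. Set $F_{-1}=F_0$.

We first claim that $D$ is $(s,n+1)$-realisable if $\xi$ maps to zero in $\pi_{2n-1}F_{s-1}$. For $s=0$ this is immediate. For $s\geq1$, the lift to $B_r$ extends over $X_n$ as a lift of the projection of $f$ to $Y_r^{s-1}$. We then have two lifts of this projection to $Y_r^s$ over $X_n$, and they differ by cohomology classes on $X_n$. These classes extend over $X$. Changing $f$ by the extensions makes the two lifts agree, which proves the claim.

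Suppose instead that $\xi$ has nonzero image in $\pi_{2n-1}F_{s-1}$. If its class in $\bar E_2^{s+1}$ is zero, we can change $\xi$ by an element which dies in $F_{s-1}$ so that it lifts to $F_{s+1}$, and then repeat. The process must stop, because the groups $\pi_{2n-1}F_t$ are finite with inverse limit zero. We obtain an $s'\geq s+1$ and an element of $\pi_{2n-1}F_{s'-1}$ which has the same image as $\xi$ in $\pi_{2n-1}F_{s-1}$, and whose class $z\in\bar E_2^{s'}$ is nonzero. All of this can be done in the $\gamma^n$-eigenspace.

By Lemma~\ref{lem:E2}(1) and Corollary~\ref{cor:line}(2), the existence of $z$ implies that $2n-5\geq q(s+1)-3$. So $n>(p-1)(s+1)$. Part (1) follows by induction on $n$.

For (2), we must show that $z$ cannot exist when $n<N(D)$. By Lemma~\ref{lem:E2}(2), $z$ lies in $E_2(S^{2i-1})$, where $2\leq i\leq r$ and $i\equiv n$ modulo $p-1$. Its stem is $2n-2i-1=qJ-1$, where $J=(n-i)/(p-1)\geq1$. In particular $n>r$. If $z$ had a component with $w>1$, then \eqref{eq:band} would give
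\[
n\geq2+(p-1)\bigl(s+(p-1)(p-2)\bigr)=(p-1)s+b_p\geq N(D).
\]
So $z$ has $w=1$.

Let $\theta\in\pi_{2n-1}B_r$ be the image of $\xi$. It is the obstruction to extending our bundle from $\CP^{n-1}$ to $\CP^n$. By Lemmas~\ref{lem:E2}(2) and~\ref{lem:e}, we have $\theta=\iota_i\circ\Sigma\alpha$ for an element $\alpha$ with nonzero $e$-invariant.

On the other hand, the universal class in $p$-adic $K$-theory extends to a class $\zeta$ on $Z=B_r\cup_\theta e^{2n}$. As $n>r$, the class $c_n(\zeta)$ is a multiple $m$ of the new cell. Changing the extension changes $m$ by an arbitrary multiple of $(n-1)!$. Pull $\zeta$ back along $\CP^n\to Z$. Since $(S_n)$ holds at $p$, there is a $K$-theory class on $\CP^n$ with the same lower Chern classes and with $c_n=0$. The two classes differ by one supported on the top cell, so $(n-1)!$ divides $m$. We may therefore assume that $c_n(\zeta)=0$.

Now pull $\zeta$ back to the suspension $S^{2i}\cup_{\Sigma\alpha}e^{2n}$. We obtain a class which restricts to a generator on $S^{2i}$ and has $ch_n=\pm c_n/(n-1)!=0$. This says that the $e$-invariant of $\alpha$ is zero, a contradiction.
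\end{proof}

\part{Existence of vector bundles}\label{part:exist}
In this part we compare the level of a divisor with the point at which Schwarzenberger's conditions first fail, and deduce the theorems.

\section{The arithmetic of Chern roots}

The polynomials $\binom lm$ form a basis for the polynomials which map $\Z_p$ to $\Z_p$. So $N(D)$ is the least degree of such a polynomial $\Phi$ with $\sum_{l\in D}\Phi(l)\notin\Z_p$. In particular, $N(D)$ is unchanged when $D$ is translated by an element of $\Z_p$. We estimate $N(D)$ in terms of the distance from $D$ to $\Z_p$.

\subsection{Depth}
The \emph{depth} of a non-split divisor $D$ is the largest $d\geq0$ such that $D\subset\Z_p+p^d\cO$. Split divisors have infinite depth.

\begin{lem}\label{lem:depth}
Let $D$ be a divisor of rank $r$ and finite depth $d$.
\begin{enumerate}
\item For $l\in D$ and $m\geq0$ we have $v\binom lm\geq-\sum_{t>d}\lfloor m/p^t\rfloor$.
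\item We have $N(D)\leq rp^{d+1}$.
\end{enumerate}
\end{lem}
\begin{proof}
For $t\leq d$, at least $\lfloor m/p^t\rfloor$ of the factors $l,l-1,\dots,l-m+1$ lie in $p^t\cO$. Comparing with Legendre's formula for $v(m!)$ proves (1).

For (2), put $g(l)=\binom{l}{p^{d+1}}$ and $M=rp^{d+1}$, and suppose that $N(D)>M$. Then there are $a_0,\dots,a_M\in\Z_p$ such that $\sum_{l\in D}\Phi(l)=\sum_ka_k\Phi(k)$ for every polynomial $\Phi$ of degree at most $M$. Apply this to $g,g^2,\dots,g^r$. Taking logarithms shows that
\[
\prod_{l\in D}(1+g(l)T)\equiv\prod_{k}(1+g(k)T)^{a_k}\pmod{T^{r+1}} .
\]
The right-hand side has coefficients in $\Z_p$. Hence $g(l)\in\cO$ for every $l\in D$.

Choose $l\in D$ outside $\Z_p+p^{d+1}\cO$, and let $k_0$ be closest to $l$ among the integers $0\leq k<p^{d+1}$. Then $v(l-k_0)<d+1$, and $v(l-k)\leq v(k-k_0)$ for the other $k$. It follows that
\[
v(g(l))\leq v(l-k_0)+v\bigl((p^{d+1}-1)!\bigr)-v\bigl(p^{d+1}!\bigr)<0,
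\]
a contradiction.
\end{proof}

\subsection{Clusters}
If $D$ has depth $d\geq1$, then sorting its elements by residue class gives
\begin{equation}\label{eq:clusters}
D=\bigsqcup_{j=1}^t(u_j+pD_j).
\end{equation}
Here the $u_j\in\Z_p$ are distinct modulo $p$, and the $D_j$ are nonempty divisors of depth at least $d-1$. We call the $D_j$ the \emph{clusters} of $D$. They are well defined up to translation.

The next lemma shows that $N(D)$ is never much more than $pN(D_j)$. The important point is the second estimate, whose error term is zero once $\ell\geq r-1$.

\begin{lem}\label{lem:cluster}
Let $D$ have rank $r<p$ and finite depth $d\geq1$, and let $D_j$ be a cluster with $N(D_j)$ finite.
\begin{enumerate}
\item We have $N(D)\leq pN(D_j)+t(r-1)-1$.
\item If $D\subset u+p^\ell\cO$ for some $u\in\Z_p$ and $\ell\geq1$, then $N(D)\leq pN(D_j)+\lfloor(r-2)/\ell\rfloor$.
\end{enumerate}
\end{lem}
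\begin{proof}
Note that $r\geq2$. After a translation we may assume that $u_j=0$, and in (2) that $u=0$. Put $n=N(D_j)$. We may assume that $pn<N(D)$. By Lemma~\ref{lem:depth}(2) we then have $pn<rp^{d+1}<p^{d+2}$, and so Lemma~\ref{lem:depth}(1) gives
\begin{equation}\label{eq:denom}
\binom{l}{pn}\in p^{-(r-1)}\cO\qquad\text{for all } l\in D .
\end{equation}
Separating the factors of $\binom l{pn}$ according to divisibility by $p$ gives the identity
\[
\binom{l/p}{n}=\binom{l}{pn}U(l),\qquad U(l)=\prod_{0<k<pn,\ p\nmid k}\frac{k}{l-k}\ \in\Z_p[[l]] .
\]

Suppose that $Q\in\Z_p[l]$ is congruent modulo $p^{r-1}\cO$ to $U$ at the points of $pD_j$, and to $0$ at the other points of $D$. Put $\Phi(l)=\binom l{pn}Q(l)$. By \eqref{eq:denom},
\[
\sum_{l\in D}\Phi(l)\equiv\sigma_n(D_j)\not\equiv0\pmod{\cO}.
\]
As $\Phi$ maps $\Z_p$ to $\Z_p$, it follows that $N(D)\leq pn+\deg Q$.

For (1), use the Chinese remainder theorem to choose $Q$ of degree less than $t(r-1)$ with $Q\equiv U$ modulo $l^{r-1}$ and $Q\equiv0$ modulo $(l-u_i)^{r-1}$ for $i\neq j$. For (2), let $Q$ be the truncation of $U$ in degrees at most $\lfloor(r-2)/\ell\rfloor$.
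\end{proof}

\section{Complex vector bundles}

We now alternate Propositions~\ref{prop:scale} and~\ref{prop:finish} along the iterated cluster decomposition of a divisor.

\subsection{Arbitrary primes}
In this subsection we work in the plain setting.

\begin{prop}\label{prop:all}
Let $D$ be a divisor of rank $r$ with $N(D)>2rn$. Then there is a map $\CP^n\to B_r$ with Chern classes $c_i(D)x^i$.
\end{prop}
\begin{proof}
We claim that a divisor of depth at least $d$ has level $p^d-1$. This is clear for $d=0$. For $d\geq1$, the clusters have level $p^{d-1}-1$ by induction. By Proposition~\ref{prop:finish}(1) they are $(p^{d-1}-1,(p-1)p^{d-1})$-realisable. Proposition~\ref{prop:scale} and \eqref{eq:clusters} now prove the claim.

If $D$ is split there is nothing to prove, so let $d$ be its depth. By Lemma~\ref{lem:depth}(2) we have $2rn<rp^{d+1}$, and so $n<(p-1)p^d$. The result follows from the claim and Proposition~\ref{prop:finish}(1).
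\end{proof}

\subsection{Primes larger than the rank}
In this subsection we work in the equivariant setting. Put
\[
g_r=rp+(r-1)\binom{r-1}{2}.
\]
For $r<p$ we have $g_r\leq b_p$. Indeed $g_r$ increases with $r$, and $g_2=b_3=6$ when $p=3$. When $p\geq5$, each of the two summands of $g_{p-1}$ is at most $\frac12(p-1)^2(p-2)$.

\begin{thm}\label{thm:main}
A non-split divisor $D$ of rank $r<p$ has a level $s$ with
\[
N(D)-(p-1)s\leq g_r .
\]
Consequently $D$ is $(s,N(D))$-realisable.
\end{thm}
\begin{proof}
The second statement follows from the first by Proposition~\ref{prop:finish}(2). Let $\ell\geq0$ be largest such that $D\subset u+p^\ell\cO$ for some $u\in\Z_p$. We prove the stronger estimate
\begin{equation}\label{eq:strong}
N(D)-(p-1)s\ \leq\ rp+(r-2)\binom{r-1}{2}+\sum_{i=1}^{\ell}\Bigl\lfloor\frac{r-2}{i}\Bigr\rfloor .
\end{equation}
It implies the theorem, because the last sum is at most $(r-2)+(r-3)+\dots+1=\binom{r-1}2$. We use induction on the rank, and for fixed rank on the depth $d$.

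If $d=0$, take $s=0$. Then \eqref{eq:strong} holds by Lemma~\ref{lem:depth}(2).

Suppose that $d\geq1$, and consider the decomposition \eqref{eq:clusters}. Either the clusters have smaller rank, or there is a single cluster and it has depth $d-1$. So each non-split cluster $D_j$ has a level $s_j$ satisfying its own estimate \eqref{eq:strong}, and is $(s_j,N(D_j))$-realisable. Split clusters have every level. By Proposition~\ref{prop:scale}, $D$ has level
\[
s=\min_j\,(s_j+N(D_j)),
\]
where $j$ runs over the non-split clusters. For an index $j$ attaining the minimum,
\begin{equation}\label{eq:recursion}
N(D)-(p-1)s=\bigl(N(D)-pN(D_j)\bigr)+\bigl(N(D_j)-(p-1)s_j\bigr).
\end{equation}

If $\ell\geq1$, then $D_j$ is the only cluster, and its invariant $\ell$ is one smaller. By Lemma~\ref{lem:cluster}(2), the first bracket in \eqref{eq:recursion} is at most $\lfloor(r-2)/\ell\rfloor$. This gives \eqref{eq:strong}.

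If $\ell=0$, then $t\geq2$. The cluster $D_j$ has rank at least $2$ and at most $r-t+1$, so $r\geq3$. By Lemma~\ref{lem:cluster}(1) and induction, the right-hand side of \eqref{eq:recursion} is at most
\[
t(r-1)-1+(r-t+1)p+(r-2)\binom{r-2}{2}\ \leq\ rp+(r-2)+(r-2)\binom{r-2}{2}.
\]
This is at most $rp+(r-2)\binom{r-1}2$, as required.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:A} and~\ref{thm:B}]
The necessity of $(S_n)$ was explained in the introduction. Let $p>r$, and let $D$ be the divisor of roots. If $D$ is split, as it always is when $r=1$, take a sum of line bundles. Otherwise $p$ is odd and $n<N(D)$, so Theorem~\ref{thm:main} provides a map $\CP^n\to B_r$ with the required Chern classes. Under the hypotheses of Theorem~\ref{thm:B}, Proposition~\ref{prop:all} provides such a map for $p\leq r$ as well.

The Chern classes identify the rationalisation of $BU(r)$ with $\prod_iK(\Q,2i)$. So $p$-adic maps with the same integral Chern classes glue in the arithmetic square~\cite{Sullivan}. Using the primes $p>r$ gives the last statement of Theorem~\ref{thm:A}, and using all primes gives Theorem~\ref{thm:B}.
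\end{proof}

\section{Quaternion vector bundles}

As an application we prove Theorem~\ref{thm:C}, by carrying one more symmetry through the construction. We assume throughout that $p>2r$.

\subsection{Symmetric divisors}
Let $\widetilde\Gamma=\Gamma\times\{\pm1\}$. We let $(\gamma,\delta)$ act on $X$ through $\gamma$, and on $B_m$ and $K_m$ through $\gamma\delta\in\Gamma$. Call a divisor \emph{symmetric} if it has even rank and $D=-D$. Its odd Chern classes vanish, so its map $X\to K_m$ is $\widetilde\Gamma$-equivariant.

The group $\widetilde\Gamma$ has order prime to $p$ and contains $\Gamma$. So Proposition~\ref{prop:finish}, Proposition~\ref{prop:scale}(2), and the statement about unions in Proposition~\ref{prop:scale}(1) hold $\widetilde\Gamma$-equivariantly for symmetric divisors, with the same proofs. In place of translation we use the following.

\begin{lem}\label{lem:double}
If $E$ has rank $m\leq r$ and level $s$ for $\Gamma$, then $E\sqcup(-E)$ has level $s$ for $\widetilde\Gamma$.
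\end{lem}
\begin{proof}
Consider the map $\Z_p^m\to\Z_p^{2m}$ sending $a$ to $(a,-a)$. On its image, multiplication by $-1$ agrees with the involution in $\Sigma_{2m}$ which exchanges the two blocks. This involution centralises the diagonal $\Sigma_m$. The induced map $B_m\to B_{2m}$ is therefore $\widetilde\Gamma$-equivariant, when $\{\pm1\}$ acts trivially on the source. It covers the corresponding map $K_m\to K_{2m}$, and so induces a map of towers.
\end{proof}

\begin{prop}\label{prop:sym}
Let $D$ be a symmetric divisor of rank $2r$, and let $n<N(D)$. Then there is a $\widetilde\Gamma$-map $X_n\to B_{2r}$ with Chern classes $c_i(D)x^i$.
\end{prop}
\begin{proof}
A split symmetric divisor is a union of pairs $\{u,-u\}$, and is realised on all of $X$ by the map in the proof of Lemma~\ref{lem:double}. For non-split $D$ we repeat the induction of Theorem~\ref{thm:main}.

Choose the representatives $u_j$ to be stable under negation, taking $0$ for the zero residue class. The cluster at $0$, if present, is symmetric, and is treated by induction. It is the only cluster when $\ell\geq1$. The other parts of \eqref{eq:clusters} occur in pairs $E,-E$ with $E=u_j+pD_j$. The proof of Theorem~\ref{thm:main} gives $E$ the level $s_j+N(D_j)$ for $\Gamma$, or every level if $D_j$ is split. By Lemma~\ref{lem:double}, the pair has the same level for $\widetilde\Gamma$. Thus $D$ has level $\min_j(s_j+N(D_j))$ for $\widetilde\Gamma$, and the numerical estimates are unchanged.
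\end{proof}

\subsection{Descent to quaternion projective space}
It remains to take fixed points in the target and orbits in the source.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Necessity follows by pulling back to $\CP^{2n}$. For sufficiency, the given list defines a symmetric divisor $D$ with $2n<N(D)$. So Proposition~\ref{prop:sym} provides a $\widetilde\Gamma$-map $X_{2n}\to B_{2r}$.

The element $(1,-1)$ acts trivially on the source, and $(-1,-1)$ acts trivially on the target. We therefore obtain a map
\[
(X_{2n})_{h\{\pm1\}}\longrightarrow(B_{2r})^{h\{\pm1\}} .
\]
The source has cohomology $\F_p[x^2]/(x^{2n+2})$. It maps to $(X_{h\{\pm1\}})^\wedge_p\simeq(\HP^\infty)^\wedge_p$, and this identifies its $p$-completion with that of $\HP^n$.

For the target, $BSp(r)^\wedge_p$ is the $p$-completion of $K(\Z_p^r,2)_{h(\Sigma_2\wr\Sigma_r)}$. Its map to $B_{2r}$ is invariant under $\{\pm1\}$, as in Lemma~\ref{lem:double}. On homotopy groups this map is the inclusion of the summands $\pi_{*-1}(S^{2i-1})$ with $i$ even, which form the invariant part of $\pi_*B_{2r}$. Hence the target is $BSp(r)^\wedge_p$. The resulting map $\HP^n\to BSp(r)^\wedge_p$ has the required Chern classes, since these are detected on $X_{2n}$.
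\end{proof}

\end{document}
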